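\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep,label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
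\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vdim}{vdim}

\title{Foams and the $4$-fold vertex}
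\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We identify the Oh--Thomas integrals over torus-fixed loci on toric
  Calabi--Yau $4$-folds with the foam evaluations of link homology. A
  fixed locus in the rank $N$ Quot scheme of $\bC^4$ determines a
  closed $\mathfrak{gl}_N$ foam, and its tautological integrals are
  the Robert--Wagner evaluations of that foam. Conversely, the
  evaluation of every closed foam in $\bR^3$ arises in this way. Fixed
  loci of stable pairs with four arbitrary legs are computed by dotted
  $\mathfrak{gl}_3$ foams. This replaces a conjectural description of
  the $4$-fold Pandharipande--Thomas vertex due to Liu, to which we
  give a counterexample.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and setup}

\subsubsection{}

Let $X$ be a smooth quasi-projective toric Calabi--Yau $4$-fold,
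covered by charts $\bC^4$ indexed by vertices $\alpha$. Write $\sT$
for its dense torus and $\sA = \{t_1t_2t_3t_4 = 1\}$ for the sub-torus
preserving the volume form. The space $\PT = \PT_{\beta,n}(X)$ of
stable pairs $I = [\cO_X \to \cF]$ has the self-dual virtual tangent
complex
\[ \bT_{\PT} = \RHom(I, I)_0[1]. \]
Given an orientation, its invariants are defined by the Oh--Thomas
localization formula \cite{OT23}
\begin{equation} \label{eq:OT}
  \int_{[\PT^\sA]^\vir} \frac{\tau}{\sqrt e(\bT_{\PT}^\mov)},
\end{equation}
where $\tau$ is a tautological class. K-theoretic invariants also have
this form, by virtual Riemann--Roch \cite[\S 6]{OT23}. Chow groups are
taken with $2$ inverted.

We call an orientation \emph{global} if it extends to the stack of all
complexes $[\cO_X \to \cF]$ in which $\cF$ is a compactly supported
perfect complex. Orientations are normally constructed on such large
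stacks \cite{Boj21}, and we do not discuss their existence.

\subsubsection{}

The obstacle to evaluating \eqref{eq:OT} is the class
$[\PT^\sA]^\vir$. If at most two legs meet at each vertex, the fixed
points are isolated \cite{CK20,CKM22}. In general, Liu \cite{Liu23}
showed that the fixed loci are products of quiver Grassmannians, which
may be arbitrarily singular and need not carry any torus action. He
conjectured that their Oh--Thomas classes agree, up to explicit signs,
with the Behrend--Fantechi classes coming from the quivers, and tested
this by computer. Since then, Kimura and Noshita \cite{KN25} have
proposed a contour integral for the vertex, and a general
wall-crossing formula has been proved \cite{BKLT26}. To our knowledge,
the virtual classes of the positive-dimensional fixed loci have
remained undetermined.

\subsubsection{}
\label{sec:foams}

The answer comes from link homology. A \emph{closed $\mathfrak{gl}_N$
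  foam} is a compact polyhedron $\sF \subset \bR^3$, locally PL
equivalent to a plane, to three half-planes with a common edge, or to
the cone over the edges of a tetrahedron. Each \emph{region} $\rho$,
meaning component of $\bR^3 \setminus \sF$, has a level
$\lambda(\rho) \in \bZ$. The unbounded region $\infty$ has level $0$.
The regions $f_\pm$ on the two sides of a facet $f$ satisfy
$1 \le \lambda(f_+) - \lambda(f_-) \le N$, and this difference is the
\emph{thickness} of $f$.

A \emph{decoration} $p$ assigns to each facet of thickness $k$ a
symmetric polynomial $p_f$ in $k$ variables. A \emph{coloring} $c$
assigns to it a $k$-element set $c(f) \subset \{1, \ldots, N\}$, so
that along each singular edge the set on the thickest facet is the
disjoint union of the other two. The facets containing the color $a$
form a closed surface $\sF_a(c)$, and those containing exactly one of
$a, b$ form a closed surface $\sF_{ab}(c)$. The \emph{Robert--Wagner
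  evaluation} \cite{RW20} is
\begin{equation} \label{eq:RW}
  \langle \sF, p \rangle \coloneqq \sum_c (-1)^{s(c)}
  \frac{\prod_f p_f(z_a : a \in c(f))}
       {\prod_{a<b} (z_a - z_b)^{\chi(\sF_{ab}(c))/2}}
  \in \bZ[z_1, \ldots, z_N].
\end{equation}
Here $s(c) = \sum_a a\chi(\sF_a(c))/2 + \sum_{a<b} \theta^+_{ab}(c)$,
and $\theta^+_{ab}$ counts the circles along which the two colors of
$\sF_{ab}$ meet in a prescribed cyclic order. We need one property of
this sign, proved in \cite[\S 2]{RW20}. If $c'$ is obtained from $c$
by a \emph{Kempe move}, exchanging two consecutive colors $i, i+1$ on
a union $\Sigma$ of components of $\sF_{i,i+1}(c)$, then
\begin{equation} \label{eq:kempe}
  s(c') \equiv s(c) + \chi(\Sigma)/2 \pmod 2.
\end{equation}

Formula \eqref{eq:RW} extends Khovanov's evaluation for $N = 3$
\cite{Kho04}, and $\mathfrak{gl}_N$ link homology can be built from
it. Mackaay, Sto\v si\'c and Vaz \cite{MSV09} suggested that the
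evaluation of a foam ought to be an integral over a configuration
space, but lacked the fundamental classes to integrate against.

\subsubsection{}

Let $U = \bC^N$, acted on by its diagonal torus $\sS$ with weights
$z_1, \ldots, z_N$. A \emph{lattice} is a rank $N$ free
$\bC[w]$-submodule $L \subset U[w^{\pm 1}]$. Its \emph{index} is
$\dim L/L' - \dim U[w]/L'$ for any sufficiently small lattice $L'$.
Let $\Conf(\sF)$ be the projective scheme of collections of lattices
$L_\rho$ of index $\lambda(\rho)$, one for each region, such that
\[ L_\infty = U[w], \qquad L_{f_-} \subset L_{f_+} \subset w^{-1} L_{f_-}
   \quad \text{for all facets } f. \]
It carries vector bundles $\cV_f \coloneqq L_{f_+}/L_{f_-}$. A
decoration $p$, evaluated on their Chern roots, gives a class
$p(\cV)$.

The Quot scheme of finite-length quotients of $U \otimes \cO_{\bC^4}$
has an Oh--Thomas class, constructed by Kool and Rennemo \cite{KR25}.
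Its $\sA$-fixed locus is a disjoint union of projective schemes $Q_d$,
where $d$ records the $\sA$-character of the quotient. Each has an
$\sS$-equivariant Oh--Thomas class $[Q_d]^\vir$.

\subsection{Main results}

\subsubsection{}

\begin{theorem} \label{thm:quot}
  For every non-empty $Q_d$ there is an explicit closed
  $\mathfrak{gl}_N$ foam $\sF$ such that $Q_d \cong \Conf(\sF)$ and,
  $\sS$-equivariantly,
  \begin{equation} \label{eq:main}
    \int_{[Q_d]^\vir} p(\cV) = \pm \langle \sF, p \rangle
  \end{equation}
  for all decorations $p$, with a sign independent of $p$. Conversely,
  for every closed $\mathfrak{gl}_N$ foam $\sF \subset \bR^3$ there is
  a $d$ for which the same conclusions hold.
\end{theorem}

So \eqref{eq:RW} is a virtual localization formula. The colorings are
the fixed points, the exponents $\chi/2$ come from the square-root
Euler class, and $s(c)$ is the orientation sign.

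\subsubsection{}

The fixed locus $\PT^\sA$ is a disjoint union of products
$Z = \prod_\alpha Z_\alpha$ of quiver Grassmannians, indexed by the
support curve and the $\sA$-character of the cokernel at each vertex.

\begin{theorem} \label{thm:PT}
  Let the legs be arbitrary and let $Z$ be non-empty. For each
  $\alpha$ there are an explicit closed $\mathfrak{gl}_3$ foam
  $\sF_\alpha$, a decoration $\Delta_\alpha$, and a closed embedding
  $Z_\alpha \subset \Conf(\sF_\alpha)$, such that the classes $p(\cV)$
  span the tautological ring of $Z_\alpha$ and
  \begin{equation} \label{eq:main-PT}
    \int_{[Z]^\vir} \prod_\alpha p_\alpha(\cV)
    = \pm \prod_\alpha \langle \sF_\alpha, p_\alpha \Delta_\alpha \rangle \Big|_{z = 0},
  \end{equation}
  with a sign independent of the $p_\alpha$. Here $Z$ has a natural
  orientation, which every global orientation induces up to one
  overall sign. If a leg at $\alpha$ is empty, one may use a
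  $\mathfrak{gl}_2$ foam instead.
\end{theorem}

This determines the pushforward of $[Z]^\vir$ to the ambient product
of Grassmannians. In \S\ref{sec:vertex} we include the normal bundle
and the relative signs of different $Z$. The result is a formula for
each coefficient of the PT vertex, with any insertions, up to the
overall sign of that coefficient.

\subsubsection{}

With three legs the foam is a closed surface and the class itself can
be written down.

\begin{corollary} \label{cor:three-legs}
  If a leg at $\alpha$ is empty, then $Z_\alpha$ is an iterated
  $\bP^1$-bundle, and its factor in $[Z]^\vir$ is
  \[ \pm \prod_\Sigma \big(2 c_1(\cV_\Sigma)\big)^{\mathrm{genus}(\Sigma)} \cap [Z_\alpha], \]
  where $\Sigma$ runs over the components of the surface $\sF_\alpha$.
  It vanishes if some component has genus at least $2$.
\end{corollary}

\subsubsection{}

The quiver obstruction theory of \cite{Liu23} does not see the
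topology of the foam.

\begin{proposition} \label{prop:counterexample}
  The main conjecture of \cite{Liu23} is false as stated. For three
  legs of sizes $2, 2, 4$ there is a fixed component $Z \cong \bP^1$,
  pointwise fixed by $\sT$, with Oh--Thomas class $\pm[\bP^1]$, whose
  quiver obstruction theory has virtual dimension $0$.
\end{proposition}

The total size $8$ lies just outside the range tested there.

\subsubsection{}

Several ideas below come from earlier work. Solid partitions were
viewed as tessellations of $\bR^3$ by Nekrasov \cite{Nek20}, and the
signs of individual tuples of solid partitions were found in
\cite{NP19} and proved in \cite{KR25}. That Quot schemes of rank $3$
occur inside the PT fixed loci, and that signs should be read off from
the residual $\sT/\sA$-action, are observations of \cite{Liu23}. The
scheme $\Conf(\sF)$ is the analogue for foams of the web varieties of
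\cite{FKK13}, and the surfaces in Corollary~\ref{cor:three-legs} are
analogues of the double-dimer loops in the $3$-fold vertex
\cite{PT09,JWY21}. To compare virtual classes we use the diagrams of
Park \cite{Par21} on a Jouanolou torsor, as in \cite{KLT23,BKLT26}.

\section{Fixed loci}

\subsection{Height functions}

\subsubsection{}

Let $R = \bC[x_1, \ldots, x_4]$, $w = x_1x_2x_3x_4$ and
$R_\loc = R[w^{-1}]$. Put $e_S = \sum_{i \in S} e_i \in \bZ^4$ and
$\one = (1,1,1,1)$. The character lattice of $\sA$ is
$\Lambda = \bZ^4/\bZ\one$, and $\bar v \in \Lambda$ denotes the class
of $v$.

Order $\bZ^4$ coordinatewise, and triangulate $\bR^4$ by the chains
$v_0 < \cdots < v_k \le v_0 + \one$. This projects to a triangulation
of $\Lambda \otimes \bR = \bR^3$ with vertex set $\Lambda$, the affine
Coxeter complex of type $A_3$. For $\sigma \subset \Lambda$, let
$|\sigma|$ be the full subcomplex on $\sigma$ and let $\chi(\sigma)$
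be its Euler characteristic.

A \emph{height function} is a non-decreasing $h\colon \bZ^4 \to \bZ$
with $h(v + \one) = h(v) + 1$. The monomials $x^v$ with $h(v) \ge 0$
span an $R$-submodule $J \subset R_\loc$. Every monomial submodule
$0 \ne J \ne R_\loc$ arises from a unique $h = h_J$, and we identify
$J$ with its set of weights. For example $h_R(v) = \min_i v_i$. A
difference of two height functions is a function on $\Lambda$.

\subsubsection{}

We use the Vietoris--Begle theorem several times: a proper surjection
with contractible fibers induces an isomorphism on cohomology.

\begin{lemma} \label{lem:ext}
  Let $I, J$ be monomial modules and
  $\sigma = \{h_I > h_J\} \subset \Lambda$. Then
  \[ \Ext^k(I, R_\loc/J)^\sT = H^k(|\sigma|), \qquad
     \Ext^k(I, J)^\sT = \tilde H^{k-1}(|\sigma|). \]
  In particular $\RHom(I, I)^\sA = \bC[w]$ if $I$ is a non-zero
  monomial ideal of $R$ or of $R[x_j^{-1}]$.
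\end{lemma}

\begin{proof}
  For graded modules, $\RHom(M, M')^\sT$ is computed by the Koszul
  complex, with terms $\prod_{v} \prod_{|S| = k} \Hom(M_v, M'_{v + e_S})$.
  For $M = I$ and $M' = R_\loc/J$, this is the cochain complex of the
  union $Y \subset \bR^4$ of all cubes $[v, v + e_S]$ with vertices in
  $I \setminus J$.

  The preimage in $\bZ^4$ of the vertices of a $k$-simplex of $\bR^3$
  is an infinite chain, and $I \setminus J$ meets it in a finite
  interval. The simplices of $Y$ mapping onto our simplex are the runs
  of $k+1$ or $k+2$ consecutive elements of this interval. So $Y$ maps
  properly onto $|\sigma|$, with fibers that are points or segments.
  This proves the first formula. The second follows because
  $\RHom(I, R_\loc)^\sT = \bC$ maps to the constants. Finally,
  $\RHom(I, I)^\sA = \bigoplus_n \RHom(w^nI, I)^\sT$, and here
  $\sigma$ is empty for $n \ge 0$ and is $\Lambda$ for $n < 0$.
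\end{proof}

\subsection{Quot schemes and foams}

\subsubsection{}

A $\Lambda$-graded finite-length quotient $V = (U \otimes R)/K$
determines lattices $L_v \coloneqq x^{-v} K_{\bar v}$ for
$v \in \bZ^4$. They satisfy
\begin{equation} \label{eq:lattices}
  L_u \subset L_v \ \text{ for } u \le v, \qquad L_{v + \one} = w^{-1} L_v,
\end{equation}
and $L_v$ has index $d(v) \coloneqq N h_R(v) - \dim V_{\bar v}$. This
function is the label of $Q_d$. It is non-decreasing, satisfies
$d(v + \one) = d(v) + N$, and equals $Nh_R$ outside a finite subset of
$\Lambda$. Call such functions \emph{admissible}.

Conversely, take lattices satisfying \eqref{eq:lattices} and equal to
$w^{-h_R(v)}U[w]$ outside a finite subset of $\Lambda$. They define a
submodule of $U \otimes R$, because $L_v \subset L_{v + ne_i}$ and we
may choose $i$ so that $h_R(v + ne_i) = h_R(v)$ for all $n \ge 0$. The
same description holds in families. The $\sS$-fixed points of $Q_d$
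are the modules $K = \bigoplus_a J_a$, with $J_a$ monomial ideals of
finite colength whose height functions satisfy
$h_1 + \cdots + h_N = d$.

\subsubsection{}

For a set $\cR$ of regions of a foam, let $W(\cR)$ be the union of
their closures. By the local models, it is a $3$-manifold with
boundary, and two closed regions meet only if they share a facet.

\begin{definition} \label{def:model}
  An admissible $d$ \emph{models} $\sF$ if there is a map $g$ from
  $\Lambda$ to the set of regions, equal to $\infty$ outside a finite
  set, such that:
  \begin{enumerate}
  \item $d(v) \equiv \lambda(g(\bar v)) \pmod N$ for all $v$;
  \item $|g^{-1}(\cR)|$ and $W(\cR)$ have the same Betti numbers for
    every set $\cR$ of bounded regions.
  \end{enumerate}
\end{definition}

By Alexander duality, $|g^{-1}(\cR)|$ and $W(\cR)$ then have equally
many components for every $\cR$. Hence each $|g^{-1}(\rho)|$ is
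connected, and two regions share a facet exactly when their preimages
are joined by an edge.

Every admissible $d$ models a foam $\sF_d$. Tile $\bR^3$ by the cells
dual to the triangulation, which are truncated octahedra. Give the
cell of $\bar v$ the level $d(v) \bmod N \in \{0, \ldots, N-1\}$, and
let $\sF_d$ be the union of the walls between cells of different
level. Let $g(\bar v)$ be the region containing $\bar v$. Then
$W(\cR)$ is a regular neighborhood of $|g^{-1}(\cR)|$.

\subsubsection{}

\begin{proposition} \label{prop:conf}
  If $d$ models $\sF$, then $Q_d \cong \Conf(\sF)$ equivariantly. The
  $\sS$-fixed points $(h_a)_a$ correspond to the colorings $c$. At
  such a point $\cV_f$ has weights $z_a$ for $a \in c(f)$, and
  \begin{equation} \label{eq:bichrome}
    \tfrac12 \chi(\sF_{ab}(c)) = \chi_{ab} + \chi_{ba}, \qquad
    \chi_{ab} \coloneqq \sum_{n \ge 0} \chi(\{h_a - h_b > n\}).
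  \end{equation}
\end{proposition}

\begin{proof}
  Let $L'_{\bar v}$ be the multiple of $L_v$ by a power of $w$ which
  has index $\lambda(g(\bar v))$. An edge of the triangulation lifts
  to $u < v < u + \one$, and \eqref{eq:lattices} amounts to
  $L_u \subset L_v \subset w^{-1}L_u$ for all edges. Put
  $\delta = \lambda(g(\bar v)) - \lambda(g(\bar u)) \in [-N, N]$. It
  is congruent modulo $N$ to $d(v) - d(u) \in [0, N]$. If $\delta = 0$,
  the two regions coincide and the edge condition says
  $L'_{\bar u} = L'_{\bar v}$. If $\delta > 0$ it says
  $L'_{\bar u} \subset L'_{\bar v} \subset w^{-1}L'_{\bar u}$, and if
  $\delta < 0$ it says the same with $u, v$ exchanged. By the
  connectivity statements above, these are the equations of
  $\Conf(\sF)$.

  At a fixed point, $L_\rho = \bigoplus_a w^{-n_a(\rho)}\bC[w]$, and
  each $n_a$ increases by $0$ or $1$ from $f_-$ to $f_+$. Let $c(f)$
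  be the set of $a$ for which it increases. Conversely, a coloring
  determines $n_a$ as the winding number of the co-oriented closed
  surface $\sF_a(c)$. Near any point, $n_a - n_b$ takes at most two
  values, and they are consecutive. So $\sF_{ab}(c)$ is the disjoint
  union of the boundaries of $W(\{n_a - n_b > n\})$ and
  $W(\{n_b - n_a > n\})$ for $n \ge 0$. Now use
  $\chi(\partial W) = 2\chi(W)$ and
  $h_a - h_b = (n_a - n_b) \circ g$.
\end{proof}

In K-theory, $w^{-1}L/L$ is trivial for any family of lattices $L$, as
one sees by comparing $L$ with a constant sublattice. Moreover
$V_{\bar v}$ is a constant plus a signed sum of the $\cV_f$ met by a
path from $\infty$ to $g(\bar v)$. So the $\cV_f$ and the $V_{\bar v}$
generate the same ring of Chern classes.

\subsection{Every foam occurs}

\subsubsection{}

\begin{proposition} \label{prop:universal}
  Every closed $\mathfrak{gl}_N$ foam $\sF \subset \bR^3$ is modeled
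  by some admissible $d$.
\end{proposition}

We first move $\sF$ onto a cubical grid, and then map part of
$\Lambda$ onto the grid. Both maps will have contractible fibers.

Let $\bar\lambda \coloneqq \lambda \bmod N \in \{0, \ldots, N-1\}$.
Order the regions totally, so that $\bar\lambda$ is non-decreasing and
$\infty$ is smallest. For $y \in \bR^3$, let $g_0(y)$ be the largest
region whose closure contains $y$. The set $g_0^{-1}(\cR)$ lies
between the manifold $W(\cR)$ and its interior, so it is homotopy
equivalent to $W(\cR)$.

\subsubsection{}

\begin{lemma} \label{lem:grid}
  For any finite hyperplane arrangement in $\bR^n$ there is a map
  $\Psi\colon \bR^n \to \bR^n$ sending each open cell of the unit grid
  into one open cell of the arrangement. It is a composite of proper
  surjections whose fibers are points or segments.
\end{lemma}

\begin{proof}
  We may assume the arrangement is non-empty. In generic coordinates,
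  the hyperplanes are graphs of affine functions on $\bR^{n-1}$. Let
  $\xi_1 \le \cdots \le \xi_k$ be these functions, sorted pointwise.
  Define $\xi_s$ for $s \in \bR$ by linear interpolation in $s$, with
  slope $1$ outside $[1, k]$. The map $(y, s) \mapsto (y, \xi_s(y))$
  is a proper surjection of the required kind. The loci where two of
  the affine functions agree form an arrangement in $\bR^{n-1}$. If
  $c$ is an open cell of it, then $c \times \{j\}$ and
  $c \times (j, j+1)$ each map into one open cell, for all
  $j \in \bZ$. Conclude by induction on $n$.
\end{proof}

Apply this to an arrangement of planes containing $\sF$. Then
$g_0\Psi$ is constant on open cells of the grid, does not decrease on
passing to a face, and equals $\infty$ on all but finitely many cells.

Let $\Phi$ be the poset $\bZ$ in which each odd number is smaller than
its two neighbors. Then $\Phi^3$ is the poset of cells of the grid
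under reverse inclusion, and $g_0\Psi$ is an order-preserving function
$g_1$ on it. A union of open cells retracts onto the corresponding
full subcomplex of the barycentric subdivision. So, for any set $\cR$
of bounded regions, the order complex of $g_1^{-1}(\cR)$ has the
cohomology of $\Psi^{-1}g_0^{-1}(\cR)$, and hence that of $W(\cR)$.

\subsubsection{}

\begin{proof}[Proof of Proposition~\ref{prop:universal}]
  Take $H$ large and $\ell > 2H + 4$. On $\bZ^2$ define
  \[ \eta(a, b) = \Big\lfloor \frac{a + b}{2} \Big\rfloor, \qquad
     \gamma(a, b) = \Big\lfloor \frac{a}{2\ell} \Big\rfloor
                  - \Big\lfloor \frac{b + \ell}{2\ell} \Big\rfloor. \]
  In the band $|\eta| \le H$, a step by $(1,0)$, $(0,1)$ or $(1,1)$
  either preserves $\gamma$ or changes it from an odd number to an
  adjacent even one. Triangulate $\bR^2$ by chains as before, and
  extend $\eta$ and $\gamma$ linearly on simplices. The level sets of
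  $\eta$ are the diagonal translates of the staircase path through the
  points with $a + b \in \{0, 1\}$. Along such a path $\gamma$ is
  monotone and unbounded in both directions. So the fibers of
  $(\gamma, \eta)\colon \bR^2 \to \bR^2$ are points or compact arcs.

  For $v \in \bZ^4$, put $i = \eta(v_1, v_2)$ and
  $j = \eta(v_3, v_4)$. Then $h(v) \coloneqq \eta(i, j)$ is a height
  function. The full subcomplex of $\bR^4$ on $\{h = 0\}$ projects
  isomorphically to the triangulation of $\bR^3$, since $\{h = 0\}$
  contains exactly one period of the chain over each simplex. On the
  subset $\Omega \subset \{h = 0\}$ where $|i|, |j| \le H$, define
  \[ \Gamma(v) = \big(\gamma(v_1, v_2),\ \gamma(v_3, v_4),\ i - j + 1\big) \in \Phi^3. \]
  The last coordinate identifies the staircase $i + j \in \{0, 1\}$
  with $\Phi$. So $\Gamma$ preserves order on each simplex, and is a
  simplicial map onto the order complex of
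  $\Phi^2 \times [1 - 2H, 1 + 2H]$. It is proper, and each of its
  fibers is a product of two fibers of $(\gamma, \eta)$.

  Set $g(\bar v) = g_1(\Gamma(v))$ for $v \in \Omega$, and
  $g = \infty$ elsewhere. Since $H$ is large, condition (ii) of
  Definition~\ref{def:model} holds. Let $\sigma \subset \Lambda$ be
  the finite set of vertices in or adjacent to $\{g \ne \infty\}$.
  With $\mathfrak m = (x_1, \ldots, x_4)$ and $k \gg m \gg 0$, the
  height function
  \[ h' = \max\big(\min(h - m, h_R),\ h_{\mathfrak m^k}\big) \]
  equals $h - m$ over $\sigma$, and equals $h_R$ outside a finite set.
  Put $d = Nh' + \bar\lambda \circ g$. If $h'(v + e_i) = h'(v)$, then
  $\bar\lambda \circ g$ does not decrease from $v$ to $v + e_i$,
  because $\Gamma$ and $g_1$ preserve order. Otherwise $Nh'$ increases
  by $N$. So $d$ is admissible and models $\sF$.
\end{proof}

\subsection{Stable pairs}

\subsubsection{}

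The support curve $C$ of an $\sA$-fixed stable pair is $\sT$-invariant
\cite{CK20}. Fix $C$. In a chart meeting $C$, let $I_j \subset R$ be
the ideal of the leg along the $x_j$-axis, with plane partition
$\pi^j$. Choose $m$ so that all legs at all vertices satisfy
$\pi^j \subset [0, m)^3$, and so that the cokernels under
consideration have length at most $m$. Put
\[ P_j = x_j^{-m} R, \qquad G_j = x_j^{-m} I_j. \]
The modules $\bigoplus_j P_j/G_j$ glue to a sheaf
$\cF^+ = \bigoplus_e \cF_e$, where $\cF_e$ is the structure sheaf of
the irreducible component $C_e$ twisted by a line bundle on $X$. The
section $(1, \ldots, 1)$ defines a stable pair $I^+$. Let
$\bar M_\alpha$ be its cokernel at $\alpha$.

The sheaf $\cF$ of one of our pairs embeds locally in
$\bigoplus_j \cO_C[x_j^{-1}]$, as in \cite[\S 2]{PT09}, and
$x_j^m\cF \subset \cO_C$. Hence $\cO_C \subset \cF \subset \cF^+$. So
$\cF$ is the kernel of $\cF^+ \to \cN = \bigoplus_\alpha \cN_\alpha$,
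for $\Lambda$-graded quotients $\bar M_\alpha \to \cN_\alpha$. Let
$Z_\alpha$ be the scheme of such quotients with a given dimension
vector, and let $Z = \prod_\alpha Z_\alpha$. These are the quiver
Grassmannians of \cite{Liu23}. We verify in \S\ref{sec:PT-extension}
that $Z \to \PT^\sA$ is an open and closed embedding.

\subsubsection{}

We now work in one chart and drop $\alpha$. Take $r = 4$ or, if
$\pi^4$ is empty after renumbering, optionally $r = 3$. Put
$N = r - 1$ and $U = \bC^r/\bC(1, \ldots, 1)$, and let
$\ell_1, \ldots, \ell_r \subset U$ be the images of the coordinate
axes. Let $P = (x_1 \cdots x_r)^{-m}R$, and let $P' \subset P$ be
spanned by the weights with some coordinate at least $2m$. Define
\[ \cE \coloneqq \coker\Big(R \to \bigoplus_{j \le r} P_j\Big)
   = \sum_{j \le r} \ell_j \otimes P_j, \qquad
   K^+ \coloneqq \cE + U \otimes P' \subset U \otimes P. \]
The quotient $V^+ = (U \otimes P)/K^+$ has finite length. Neither
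$\cE$ nor $K^+$ depends on the legs.

\begin{lemma} \label{lem:local}
  Suppose all $\sA$-weights of a finite-length module $\cN$ occur in
  $\bar M$. Then
  \[ \RHom(I^+[1], \cN)^\sA \cong \RHom(\cE, \cN)^\sA \cong \RHom(K^+, \cN)^\sA, \]
  also in families, and this complex has amplitude $[0, 1]$. The
  modules $\bar M$, $\cE$ and $K^+$ have the same $\Lambda$-graded
  quotients with the dimension vector of $\cN$.
\end{lemma}

\begin{proof}
  The fiber of $\cE \to I^+[1]$ is $\bigoplus_j G_j$. The module $G_j$
  has a free resolution generated in weights $v \in G_j$ with
  $v_j = -m$. The weights of $\bar M$ lie in $[-m, m)^4$. So if
  $v + k\one$ is one of them, then $0 \le k < m$. But then
  $v + k\one$ lies in $G_j$ and has negative $j$-th coordinate, so
  $\bar M$ vanishes there. Hence $\RHom(G_j, \cN)^\sA = 0$.

  The function $\max_i v_i - \min_i v_i$ descends to $\Lambda$. It is
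  at most $2m - 1$ on $\bar M$ and at least $2m + 1$ on $K^+/\cE$, and
  adding $e_S$ changes it by at most $1$. So the Koszul complex for
  $\RHom(K^+/\cE, \cN)^\sA$ is zero. The amplitude follows from the
  two-term resolution of $\cE$. The last claim holds because
  $\bar M = \cE/\sum_j G_j$, and $\cE$ agrees with $K^+$ in the
  $\sA$-weights of $\cN$.
\end{proof}

\subsubsection{}
\label{sec:closing}

Let $Q$ be the scheme of $\Lambda$-graded quotients of $U \otimes P$
with dimension vector $\dim V^+ + \dim \cN$. After translating
weights, it is some $Q_d$. \emph{The foam $\sF_\alpha$ of
  Theorem~\ref{thm:PT} is $\sF_d$.}

For $j \le r$ and $0 \le n \le m$, let $u_{j,n}$ have $j$-th
coordinate $-n-1$ and all other coordinates $2m - 1$. The module $\cN$
vanishes in these $\sA$-weights, and $K^+$ has lattices
\begin{equation} \label{eq:base-point}
  L_{u_{j,n}} = wU[w] + w^{n+1-m}\ell_j[w].
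\end{equation}
So every point of $Q$ gives $r$ chains
$wU[w] = L_{u_{j,m}} \subset \cdots \subset L_{u_{j,0}}$ with
one-dimensional successive quotients $\cL_{j,n}$. Such $r$-tuples of
chains form an iterated $\bP^{N-1}$-bundle $\cB$ of dimension
$(N-1)rm$. Let $\fb \in \cB$ be the point \eqref{eq:base-point}.

\begin{proposition} \label{prop:fiber}
  The fiber of $Q \to \cB$ over $\fb$ is $Z_\alpha$. \'Etale locally
  near $\fb$, the map is a product.
\end{proposition}

\begin{proof}
  Let $\bar P_j$ be the quotient of $P$ with weights at most
  $u_{j,0}$. The lines $\ell_j$ are distinct, so $K^+$ is the kernel
  of $U \otimes P \to \bigoplus_j (U/\ell_j) \otimes \bar P_j$. The
  socle of $\bar P_j$ has weight $u_{j,0}$. Therefore a
  $\Lambda$-graded submodule lies in $K^+$ as soon as it does so in
  the weights $\bar u_{j,0}$, over any base. The fiber thus
  parameterizes quotients of $K^+$, and Lemma~\ref{lem:local} applies.

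  The map is equivariant for $\GL_N(\bC[w]/w^k)$ with $k \gg 0$, which
  acts on $\cB$ through $\GL_N(\bC[w]/w^m)$. The stabilizer of $\fb$
  in the latter group preserves $N + 1$ lines in general position, so
  it consists of scalars. The orbit of $\fb$ has dimension
  $(N^2 - 1)m = \dim \cB$, and is therefore open.
\end{proof}

The class of $\fb$ is $\pm\prod_{j,n} c_1(\cL_{j,n})^{N-1}$. The index
$d$ jumps by one from $u_{j,n+1}$ to $u_{j,n}$. So this edge crosses a
facet $f$, and $c_1(\cV_f) = \pm c_1(\cL_{j,n})$. \emph{The decoration
  $\Delta_\alpha$ is the product of the classes $c_1(\cV_f)^{N-1}$
  over these $rm$ edges.} Thus $\Delta_\alpha(\cV)$ is the pullback of
$\pm[\fb]$, with a sign depending only on $m$ and $r$.

\section{Obstruction theory and signs}

\subsection{Localization on the Quot scheme}

\subsubsection{}
\label{sec:halves}

Following \cite{KR25}, consider the smooth variety of $\Lambda$-graded
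spaces $V$, with four operators $x_i$ of degree $\bar e_i$, generated
by a map $U \to V_0$. In it, $Q_d$ is the zero locus of the isotropic
section $x \wedge x$ of the orthogonal bundle
$(\End V \otimes \wedge^2)^\sA$, where $\wedge^k = \wedge^k\bC^4$. The
virtual tangent complex $\bT_Q$ is the $\sA$-invariant part of
\begin{equation} \label{eq:TQ}
  \End V \to
  \begin{matrix} \End V \otimes \wedge^1 \\ \oplus \Hom(U, V) \end{matrix}
  \to \End V \otimes \wedge^2 \to
  \begin{matrix} \End V \otimes \wedge^3 \\ \oplus \Hom(V, U) \end{matrix}
  \to \End V \otimes \wedge^4,
\end{equation}
in degrees $-1$ to $3$. Omitting $\Hom(V, U)$ leaves the subcomplex
$\RHom(K, V)$.

A \emph{half} of a self-dual complex of bundles is a graded isotropic
sub-bundle of half the total rank, not necessarily a subcomplex. It
determines an orientation. Our convention is that a half lying in
degrees $\le 1$ has positive middle term, and that exchanging a rank
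$k$ summand with its dual changes the orientation by $(-1)^k$. On
moving parts, $\sqrt e$ is then the Euler class of the half. The
\emph{standard half} of \eqref{eq:TQ} consists of the terms of degree
$\le 0$ and $\End V \otimes \langle e_i \wedge e_4 : i \le 3 \rangle$.
We use it to orient $Q_d$. With $U = 0$, it also orients
$\RHom(V, V)[1]$.

\subsubsection{}

For finitely supported $\mu, \nu\colon \bZ^4 \to \bZ$, put
\[ \sB(\mu, \nu) = \sum_v \mu(v) \Big(-\nu(v) + \sum_{i \le 4} \nu(v + e_i)
   - \sum_{i \le 3} \nu(v + e_i + e_4)\Big). \]
Let $w^n\mu$ be the translate of $\mu$ by $n\one$. The Koszul complex
gives
\begin{equation} \label{eq:B}
  \sB(\mu, \nu) + \sB(w^{-1}\nu, \mu) = -\chi(\mu, \nu)^\sT,
\end{equation}
where $\chi(\mu,\nu)^\sT$ is the invariant Euler pairing of modules
with these dimension vectors.

At an $\sS$-fixed point, $V = \bigoplus_a R/J_a$ is $\bZ^4$-graded.
Let $\nu_a$ be the dimension vector of $R/J_a$. The complex $\bT_Q$
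splits into pieces $\bT_n(a, b)$, consisting of the maps from color
$a$ to color $b$ of degree $n\one$. The piece $\bT_n(a, b)$ has
$\sS$-weight $z_b - z_a$ and is dual to $\bT_{-1-n}(b, a)$. The part
of the standard half lying in it has virtual rank
\[ H_n(a, b) = \nu_b(n\one) + \sB(w^n\nu_a, \nu_b). \]
Write $H = \sum_n H_n$ and $H_{<0} = \sum_{n<0} H_n$.

\begin{proposition} \label{prop:localization}
  If $d$ models $\sF$, then
  \begin{equation} \label{eq:localization}
    \int_{[Q_d]^\vir} p(\cV) = \sum_c \varepsilon(c)
    \frac{\prod_f p_f(z_a : a \in c(f))}
         {\prod_{a<b} (z_a - z_b)^{\chi(\sF_{ab}(c))/2}},
  \end{equation}
  where
  $\varepsilon(c) = (-1)^{\sum_a H_{<0}(a,a) + \sum_{a<b} H(a,b)}$.
\end{proposition}

\begin{proof}
  For $n \ge 0$ the term $\Hom(V, U)$ does not occur in $\bT_n(a,b)$,
  so $\bT_n(a, b) = \RHom(w^nJ_a, R/J_b)^\sT$. Since
  $w^nJ_a \subset R$, the Koszul complex is unchanged if $R/J_b$ is
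  replaced by $R_\loc/J_b$. By Lemma~\ref{lem:ext}, $\bT_n(a, b)$ has
  the cohomology of $|\{h_a - h_b > n\}|$. Hence
  \begin{equation} \label{eq:ranks}
    \chi_{ab} = H(a, b) - H_{<0}(a, b) + H_{<0}(b, a), \qquad
    \vdim Q_d = \sum_{a \ne b} \chi_{ab}.
  \end{equation}
  Moreover $\bT_n(a, a)$ is acyclic for $n \ge 0$, and so for all $n$
  by duality.

  Apply the localization formula \cite[Theorem 7.1]{OT23},
  \cite[Proposition A.5]{Par21}. The moving part contributes
  $\prod_{a \ne b} (z_b - z_a)^{-H(a,b)}$. By \eqref{eq:bichrome} and
  \eqref{eq:ranks}, $H(a, b) + H(b, a) = \chi(\sF_{ab})/2$. This
  accounts for the denominator and for the second sum in
  $\varepsilon$.

  The fixed part is acyclic. So the fixed ambient tangent space embeds
  as a maximal isotropic subspace of the fixed middle term $E$, and
  the point counts $+1$ exactly when this subspace is positive. The
  pairing matches degrees $n$ and $-1-n$, so $E_{n \ge 0}$ is maximal
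  isotropic. A graded maximal isotropic subspace is in the same family
  as $E_{n \ge 0}$ exactly when its part in degrees $n < 0$ has even
  dimension. Applying this to the tangent space and to the standard
  half gives the first sum in $\varepsilon$.
\end{proof}

\subsection{The Robert--Wagner sign}

\subsubsection{}

Let $\{a, b\} = \{i, i+1\}$, in either order. Suppose $h_a - h_b$ has
maximum $k + 1 \ge 1$, attained on the finite set
$\sigma \subset \Lambda$. An \emph{elementary move} replaces
$h_a, h_b$ by the height functions
\[ h_a' = \min(h_a, h_b + k) = h_a - 1_\sigma, \qquad
   h_b' = \max(h_b, h_a - k) = h_b + 1_\sigma. \]
This is the Kempe move along $\Sigma = \partial W(\{n_a - n_b > k\})$,
and $\chi(\Sigma)/2 = \chi(\sigma)$.

\begin{lemma} \label{lem:connected}
  Any two fixed points of $Q_d$ are related by elementary moves and
  their inverses.
\end{lemma}

\begin{proof}
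  Call $(h, h')$ \emph{balanced} if $h' - h$ takes values in
  $\{0, 1\}$. A balanced pair is determined by its sum. Moves with
  $k \ge 1$ lead to $|h_i - h_{i+1}| \le 1$, and at most one move with
  $k = 0$ then balances $(h_i, h_{i+1})$. So two fixed points which
  differ only in positions $i, i+1$ are related. In particular we may
  permute the $h_a$, and therefore balance any pair.

  Balancing a pair with $\max |h_a - h_b| \ge 2$ lowers
  $\sum_a \sum_\Lambda (h_a - h_R)^2$, so we can reach
  $|h_a - h_b| \le 1$ for all $a, b$. Balancing now sorts a pair
  pointwise, and sorting the whole tuple gives
  $h_a = \lfloor (d + a - 1)/N \rfloor$.
\end{proof}

\subsubsection{}

\begin{lemma} \label{lem:sign}
  An elementary move multiplies $\varepsilon$ by
  $(-1)^{\chi(\sigma)}$.
\end{lemma}

\begin{proof}
  A third color $j$ enters the exponent through
  $H(j, i) + H(j, i+1)$ or $H(i, j) + H(i+1, j)$. These depend on
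  $\nu_i, \nu_{i+1}$ only through the $\Lambda$-graded sum, which is
  unchanged. By \eqref{eq:ranks}, the terms involving only $i$ and
  $i + 1$ are congruent modulo $2$ to
  \[ \chi_{i,i+1} + q(\nu_a + \nu_b), \qquad
     q(\nu) \coloneqq \sum_{n<0} \sB(w^n\nu, \nu). \]

  Suppose $k = 0$. The move exchanges $h_a$ and $h_b$ over $\sigma$,
  so $\nu_a + \nu_b$ is unchanged. It transfers $\sigma$ from
  $\{h_a > h_b\}$ to $\{h_b > h_a\}$, and these two sets are not
  adjacent. So $\chi_{i,i+1}$ changes by $\pm\chi(\sigma)$.

  Suppose $k \ge 1$. Then $\chi_{ba}$ is unchanged. In $\chi_{ab}$,
  the term $n = k$ drops by $\chi(\sigma)$. The term $n = k - 1$ rises
  by $\chi(\sigma)$, since deleting the interior of a $3$-manifold $W$
  from the interior of another raises the Euler characteristic by
  $\chi(\partial W) - \chi(W) = \chi(W)$. It remains to show that $q$
  changes by $\chi(\sigma)$ modulo $2$.

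  Let $y$ be the dimension vector of $J_a/J_a'$. Then $w^ky$ is that
  of $J_b'/J_b$. With $\mu = \nu_a + \nu_b'$, the move changes
  $\mu + w^ky$ into $\mu + y$. Up to terms independent of $j$,
  \[ q(\mu + w^jy) = \sum_{l > j} \sB(\mu, w^ly) + \sum_{l < j} \sB(w^ly, \mu). \]
  By \eqref{eq:B}, the change in $q$ is congruent to
  $\sum_{j=1}^k \chi(\mu, w^jy)^\sT$. In K-theory,
  $\mu = 2R - J_a - J_b'$. Lemma~\ref{lem:ext} gives
  $\chi(I, J)^\sT = 1 - \chi(\{h_I > h_J\})$, where
  $\chi(\Lambda) = 1$. For $1 \le j \le k$, therefore,
  \begin{align*}
    \chi(J_a, w^jy)^\sT &= \chi(J_a, w^jJ_a)^\sT - \chi(J_a, w^jJ_a')^\sT = 0, \\
    \chi(J_b', w^jy)^\sT &= \chi(J_b', w^{j-k}J_b')^\sT - \chi(J_b', w^{j-k}J_b)^\sT
      = \begin{cases} \chi(\sigma) & j = k, \\ 0 & j < k. \end{cases}
  \end{align*}
  So the change in $q$ is $\chi(\sigma)$ modulo $2$.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
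  Suppose $d$ models $\sF$. By \eqref{eq:kempe} and
  Lemma~\ref{lem:sign}, elementary moves preserve
  $\varepsilon(c)(-1)^{s(c)}$. By Lemma~\ref{lem:connected}, this sign
  is constant. Comparing \eqref{eq:RW} with \eqref{eq:localization}
  gives \eqref{eq:main}, and Proposition~\ref{prop:conf} gives the
  isomorphism. Every admissible $d$ models $\sF_d$, and every foam has
  a model by Proposition~\ref{prop:universal}.
\end{proof}

\subsection{Comparison of virtual classes}

\subsubsection{}

Write $\bF^* = \bF^\vee[-2]$. An oriented symmetric complex
$\bT \cong \bT^*$ of amplitude $[0, 2]$ has a square-root Gysin map
$\sqrt{0^!_\bT}$, defined on isotropic cycles in the cone stack
$h^1/h^0(\bT)$. It commutes with smooth pullback and with Gysin
pullback, and sends the intrinsic normal cone to the Oh--Thomas class
\cite[\S 1]{Par21}.

\begin{definition}
  Let
  $\bF \xrightarrow{i} \bD \xrightarrow{\beta} \bG \xrightarrow{\delta} \bF[1]$
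  be an exact triangle of perfect complexes, with $\bG = \bG^*$
  symmetric. A \emph{symmetric extension} of it is a symmetric complex
  $\theta\colon \bT \cong \bT^*$ with an exact triangle
  $\bD \xrightarrow{\phi} \bT \xrightarrow{\psi} \bF^* \xrightarrow{\partial} \bD[1]$
  such that
  \begin{equation} \label{eq:extension}
    \phi^*\theta\phi = \beta^*\beta, \qquad \psi = i^*\phi^*\theta, \qquad
    \beta[1] \circ \partial = \delta^*.
  \end{equation}
\end{definition}

This is the compatibility diagram of \cite{Par21}. For example, an
isotropic subcomplex $\bF \subset \bT$ gives one, with
$\bD = \bF^\perp$ and $\bG = \bF^\perp/\bF$. The two triangles
identify $\det \bT$ with $\det \bG$, and hence identify their
orientations. We normalize this so that a half $\bG_{1/2}$ corresponds
to $\bF \oplus \bG_{1/2}$.

\subsubsection{}

\begin{lemma} \label{lem:unique}
  On an affine scheme, let $\bF$ have amplitude $[0, 1]$. Let
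  $\bT_0, \bT_1$ be symmetric extensions of amplitude $[0, 2]$,
  oriented by the same orientation of $\bG$. If a cone
  $\fC \subset h^1/h^0(\bD)$ is isotropic for $\beta^*\beta$, then
  $\sqrt{0^!_{\bT_0}}[\fC] = \sqrt{0^!_{\bT_1}}[\fC]$.
\end{lemma}

\begin{proof}
  By \eqref{eq:extension}, $\partial_0 - \partial_1$ factors through a
  map $\bF^* \to \bF[1]$. These are complexes of projective modules in
  degrees $[1, 2]$ and $[-1, 0]$, so the map is zero. We may therefore
  identify the two triangles, and only the forms $\theta_0, \theta_1$
  differ.

  Put $n = \theta_0^{-1}(\theta_1 - \theta_0)$. By
  \eqref{eq:extension} and its dual, we have $\psi n = 0$,
  $\phi^*\theta_0 n\phi = 0$ and $n\phi i = 0$. On the cohomology of
  any fiber, $\ker \psi = \operatorname{im} \phi$ and
  $\ker \phi^*\theta_0 = \operatorname{im} \phi i$. Hence $n^3 = 0$
  there. So $\theta_s = \theta_0(1 + sn)$, for $s \in \mathbb A^1$, is
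  a family of non-degenerate symmetric forms with constant
  determinant, and the orientation extends over it. All $\theta_s$
  agree on $\bD$, so $\fC$ remains isotropic. Gysin pullback to
  $s = 0$ and $s = 1$ gives the claim.
\end{proof}

\subsubsection{}

Let $\bT^+$ be the complex $\bT_Q$ at the quotient $V^+$.

\begin{lemma} \label{lem:rigid}
  \leavevmode
  \begin{enumerate}
  \item The complex $(\bT_{\PT}|_{I^+})^\sA$ is acyclic.
  \item We have $h^1(\bT^+) = 0$, and every element of
    $h^0(\bT^+) = \Hom(K^+, V^+)^\sA$ extends to $U \otimes P$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By self-duality, it suffices to show that $h^0$ and the rank
  vanish. First, $\RHom(P_i/G_i, P_j/G_j)^\sA = 0$ for $i \ne j$.
  Indeed, $x_j$ is nilpotent on the source, so up to a shift we may
  replace the target by $(P_j/G_j)[x_j^{-1}]/(P_j/G_j)$. Its weights
  have $v_i > v_j$, whereas the source has a free resolution generated
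  in weights with $v_i < v_j$. Second, Lemma~\ref{lem:ext} gives
  \[ \Ext^1(P_j/G_j, P_j/G_j)^\sA = \Hom(I_j, R/I_j)^\sA
     \subset \Ext^1(I_j, I_j)^\sA = 0. \]

  Now $h^0$ is the tangent space $\Hom(I^+, \cF^+)^\sA$, which injects
  into the sum of the same groups over the charts. On a chart there is
  an exact sequence
  \[ \Hom(\cF^+, \cF^+)^\sA \to \Gamma(\cF^+)^\sA \to \Hom(I^+, \cF^+)^\sA
     \to \Ext^1(\cF^+, \cF^+)^\sA = 0. \]
  The first map is onto, since $P_j^\sA = \bC[w]$. So $h^0 = 0$.

  In K-theory the complex is the invariant part of
  $\chi(\cF^+) + \chi(\cF^+)^\vee - \chi(\cF^+, \cF^+)$. Distinct
  components $\cF_e$ do not interact, by the first vanishing. Also
  $\chi(\cF_e, \cF_e) = \chi(\cO_{C_e}, \cO_{C_e})$, and
  $\cF_e/\cO_{C_e}$ has no invariants. So the rank is the sum of the
  ranks of $\RHom(I_{C_e}, I_{C_e})_0^\sA[1]$. These complexes are
  acyclic, by Lemma~\ref{lem:ext} on the charts and their overlaps.

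  (ii) Apply Proposition~\ref{prop:fiber} with $\cN = 0$. Near $K^+$,
  the Quot scheme is a smooth orbit of automorphisms of $U \otimes P$,
  of dimension $(N-1)rm$. This gives the second claim. The fixed point
  \[ J_1 = P' + \sum_j P_j, \qquad J_2 = \cdots = J_N = P' + R \]
  has the same dimension vector. The set $w^nJ_1 \setminus J_2$
  consists of $r$ mutually incomparable boxes for $0 \le n < m$, and
  is empty for $n \ge m$. By \eqref{eq:ranks} and the proof of
  Lemma~\ref{lem:ext}, the virtual dimension is also $(N-1)rm$. Hence
  $h^1 = 0$.
\end{proof}

\subsubsection{}
\label{sec:PT-extension}

Let $\mathbf Z$ be the derived enhancement of $Z$ parameterizing
$\sA$-equivariant quotients $\cE \to \cN_\alpha$ at all vertices.
Forgetting the quotient maps gives a triangle of tangent complexes
\begin{equation} \label{eq:triangle}
  \bF = \bigoplus_\alpha \RHom(\cE, \cN_\alpha)^\sA \ \to\ \bD = \bT_{\mathbf Z}|_Z
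  \ \to\ \bG = \RHom(\cN, \cN)^\sA[1].
\end{equation}
Give $\bG$ the Serre pairing and the standard orientation. In the
Koszul model $\End \cN_\alpha \otimes \wedge^\bullet$, the Serre
pairing is the product followed by the trace on
$\End \cN_\alpha \otimes \wedge^4$. This is the pairing of
\eqref{eq:TQ} up to a non-zero scalar, and we rescale the latter to
match.

By Lemma~\ref{lem:local}, $\mathbf Z$ equally parameterizes maps from
$I^+[1]$, or from $K^+$. Taking fibers maps $\mathbf Z$ to the derived
moduli of complexes on $X$, and to the derived Quot schemes of
$U \otimes P$. In both cases the induced map from the intrinsic normal
cone $\fC_Z$ factors through the same embedding
$\fC_Z \subset h^1/h^0(\bD)$.

\begin{lemma} \label{lem:PT-extension}
  The derivative $\bD \to \bT_{\PT}^\sA|_Z$ is a symmetric extension
  of \eqref{eq:triangle}.
\end{lemma}

\begin{proof}
  Represent the triangle $\cN[-2] \to I \to I^+$ on $Z \times X$ by a
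  short exact sequence of complexes of vector bundles. Then
  $\cHom(I^+, \cN[-2])$ is an isotropic subcomplex of
  $\cEnd(I)_0 = \cEnd(I)/\cO$ for the trace form. Its orthogonal
  consists of the endomorphisms preserving $\cN[-2]$, modulo scalars.
  The quotient is the orthogonal sum
  $\cEnd(\cN) \oplus \cEnd(I^+)_0$, where the first summand has the
  form $\tr(aa') - \tr(a)\tr(a')$. The second term of this form
  vanishes after pushforward. Indeed, it factors through the product
  on the local cohomology of $\cO_X$ at the vertices, which is
  concentrated in degree $4$.

  Pushing forward exhibits $\bT_{\PT}|_Z$ as a symmetric extension
  whose outer terms are
  \begin{equation} \label{eq:full}
    \RHom(I^+[1], \cN) \qquad \text{and} \qquad
    \RHom(\cN, \cN)[1] \oplus \bT_{\PT}|_{I^+}.
  \end{equation}
  Take $\sA$-invariants. The last summand disappears by
  Lemma~\ref{lem:rigid}(i), and the middle term becomes
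  $\RHom(I[1], \cN)^\sA = \bD$.
\end{proof}

The cone $\bF^*$ of the derivative has amplitude $[1, 2]$. So
$Z \to \PT^\sA$ is bijective on tangent spaces and injective on
obstruction spaces, hence \'etale. It is injective on points and $Z$
is proper, so it is an open and closed embedding. The \emph{natural
  orientation} of $Z$ is the one induced from $\bG$.

\subsubsection{}

Put $\sB^\sA(\mu, \nu) = \sum_n \sB(w^n\mu, \nu)$. It depends only on
the $\Lambda$-graded dimension vectors.

\begin{proposition} \label{prop:gysin}
  For the natural orientation, with a sign $\pm$ independent of $\cN$,
  \[ [Z]^\vir = \pm \prod_\alpha (-1)^{\sB^\sA(\cN_\alpha, V^+)}\, \fb^![Q_\alpha]^\vir. \]
\end{proposition}

\begin{proof}
  We take products over all vertices and drop $\alpha$. On $Z$ there
  is an exact sequence $0 \to \cN \to V \to V^+ \to 0$. Inside
  \eqref{eq:TQ}, the invariant part of
  \[ \Hom(V^+, \cN) \otimes \wedge^\bullet[1] \oplus \Hom(U, \cN) \]
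  is an isotropic subcomplex. It computes $\RHom(K^+, \cN)^\sA = \bF$,
  and $\bF^\perp/\bF = \bG \oplus \bT^+$. The preimage of $\bG$ is
  $\RHom(K, \cN)^\sA = \bD$, and its inclusion in
  $\RHom(K, V)^\sA \subset \bT_Q$ is the derivative of the map from
  $\mathbf Z$. The standard half of $\bT_Q$ differs from the half
  induced from $\bG \oplus \bT^+$ by dualizing its summand involving
  $\Hom(\cN, V^+)$. So the two orientations differ by
  $(-1)^{\sB^\sA(\cN, V^+)}$.

  Pull everything back to a Jouanolou torsor over $Z$, that is, an
  affine scheme which is a torsor under a vector bundle. This pullback
  is an isomorphism on Chow groups. We claim that the connecting map
  $\bT^+ \to \bF[1]$ now vanishes. By Lemma~\ref{lem:rigid}(ii),
  $\bT^+ = h^0 \oplus h^2[-2]$ with trivial bundles $h^0, h^2$. The
  map vanishes on $h^2[-2]$ for degree reasons. On $h^0$ it is the
  obstruction to lifting a map $K^+ \to V^+$ to $V$. This vanishes
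  because the map extends to the free module $U \otimes P$.

  Hence $\bF^\perp \cong \bD \oplus \bT^+$, compatibly with the
  triangles. So $\bT_Q|_Z$ and $\bT_{\PT}^\sA \oplus \bT^+$ are
  symmetric extensions of the same triangle. Apply
  Lemma~\ref{lem:unique} to the cone
  $\fC = \fC_Z \times h^1/h^0(\bT^+)$. The second extension gives
  $\pm[Z]^\vir$, because $h^1(\bT^+) = 0$, with a sign depending only
  on $\bT^+$.

  For the first extension, Proposition~\ref{prop:fiber} shows that
  $\fb^![\fC_Q] = [\fC_Q|_Z]$ and that $\fC_Z \to \fC_Q|_Z$ is smooth
  and surjective. The map $\fC_Z \to \fC$ is also smooth and
  surjective. So $\fC$ and $\fC_Q|_Z$ are the same closed substack of
  $h^1/h^0(\bT_Q|_Z)$, namely the image of $\fC_Z$. The first
  extension therefore gives $\fb^![Q]^\vir$, up to the change of
  orientation above.
\end{proof}

\subsubsection{}
\label{sec:proof-PT}

\begin{proof}[Proof of Theorem~\ref{thm:PT}]
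  By \S\ref{sec:closing}, the pushforward of $\fb^![Q_\alpha]^\vir$ to
  $Q_\alpha$ is $\pm\Delta_\alpha(\cV) \cap [Q_\alpha]^\vir$. So
  \eqref{eq:main-PT} follows from Proposition~\ref{prop:gysin} and the
  non-equivariant limit of Theorem~\ref{thm:quot}. On $Z_\alpha$, the
  tautological bundles $\cN_{\bar v}$ and $V_{\bar v}$ differ by the
  constant $V^+_{\bar v}$. So the classes $p(\cV)$ span the
  tautological ring.

  The extension \eqref{eq:full} exists over the stack of all maps
  $I^+[1] \to \cN$, not necessarily equivariant or surjective, where
  $\cN$ is supported at the vertices with given lengths. This stack is
  connected: scale the map to zero, and then scale the operators
  $x_i$ to zero. A global orientation is defined on the whole stack.
  Up to one sign, it therefore agrees with the orientation induced by
  the standard half of $\RHom(\cN, \cN)[1]$ and a fixed half of
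  $\bT_{\PT}|_{I^+}$. The invariant part of this orientation is the
  natural one. The ranks of all weight spaces are constant on $Z$, so
  orienting the moving part by a generic cocharacter instead changes
  only an overall sign.
\end{proof}

\section{Explicit computation}

\subsection{The vertex}
\label{sec:vertex}

\subsubsection{}

Let $t^v$ denote the character of $x^v$, and identify $\pi^j$ with its
character. By \S\ref{sec:proof-PT}, a global orientation is given by a
half of $\bT_{\PT}|_{I^+}$ together with, at each vertex, the class
\[ \sH_\alpha = \Big(-1 + \sum_j t_j^m (\pi^j)^\vee \prod_{k \ne j} (1 - t_k^{-1})\Big)\cN_\alpha
   - \Big(1 - \sum_{i \le 4} t_i^{-1} + \sum_{i \le 3} t_i^{-1}t_4^{-1}\Big)
     \cN_\alpha^\vee \cN_\alpha. \]
Extend $\cN_\alpha$ to $Q_\alpha$ as the K-theory class $V - V^+$,
with $\sS$ acting trivially on $V^+$. At a coloring, $V_{\bar v}$ has
the weight $z_a$ with multiplicity $h_P(v) - h_a(v)$.
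Propositions~\ref{prop:localization} and \ref{prop:gysin} give the
following.

\begin{corollary}
  For a global orientation and a tautological insertion
  $\tau = \prod_\alpha \tau_\alpha$, the contribution of $Z$ to
  \eqref{eq:OT} is
  \[ \frac{\pm 1}{\sqrt e(\bT_{\PT}|_{I^+})} \prod_\alpha (-1)^{\sB^\sA(\cN_\alpha, V^+)}
     \Bigg[\sum_c \frac{\varepsilon(c)}{\prod_{a<b} (z_a - z_b)^{\chi_{ab} + \chi_{ba}}}
     \cdot \frac{\tau_\alpha \Delta_\alpha(\cV)}{e(\sH_\alpha^\mov)}\bigg|_c\Bigg]_{z = 0}. \]
  The sign $\pm$ depends only on $C$, $m$ and the length of the
  cokernel at each vertex.
\end{corollary}

Here $\mov$ refers to $\sA$-weights, and $c$ runs over the colorings
of $\sF_\alpha$. These are $N$-tuples of solid partitions with a
prescribed total $\sA$-character. The bracket is regular at $z = 0$.

\subsection{Three legs}

\subsubsection{}

\begin{proof}[Proof of Corollary~\ref{cor:three-legs}]
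  Take $r = 3$ and $N = 2$. There are only two levels, so $\sF_\alpha$
  is a closed surface, and its regions form a tree rooted at $\infty$.
  Choosing the lattices from the root outwards exhibits $Q_\alpha$ as
  an iterated $\bP^1$-bundle, with one step for each component
  $\Sigma$. Its Chow ring is generated by the classes
  $\xi_\Sigma = c_1(\cV_\Sigma)$. They satisfy $\xi_\Sigma^2 = 0$ and
  $\int \prod_\Sigma \xi_\Sigma = \pm 1$.

  The sum \eqref{eq:RW} factors over components. One of genus $g$
  contributes
  \[ \big((-1)^{1-g} p_\Sigma(z_1) + p_\Sigma(z_2)\big)(z_1 - z_2)^{g-1}. \]
  At $z = 0$ this is $-p_\Sigma'(0)$ for $g = 0$, it is $2p_\Sigma(0)$
  for $g = 1$, and it vanishes otherwise. By Theorem~\ref{thm:quot}
  and Poincar\'e duality,
  $[Q_\alpha]^\vir = \pm\prod_\Sigma (2\xi_\Sigma)^{\mathrm{genus}(\Sigma)} \cap [Q_\alpha]$.

  Apart from their common first term, the lattices in the three chains
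  \eqref{eq:base-point} are pairwise non-proportional. Since
  $Z_\alpha$ is non-empty, they belong to distinct regions, which form
  a subtree containing the root. So $Q_\alpha \to \cB$ is the tower of
  the remaining $\bP^1$-bundles, and $Z_\alpha$ is a fiber of it.
  Restrict the class and apply Proposition~\ref{prop:gysin}.
\end{proof}

\subsubsection{}

\begin{proof}[Proof of Proposition~\ref{prop:counterexample}]
  Let $X$ be the total space of $K_{\bP^3}$, with fiber coordinate
  $x_4$ in one chart. Let $C$ be the closure of the curve with legs
  \[ I_1 = (x_2^2, x_3, x_4), \qquad I_2 = (x_1^2, x_3, x_4), \qquad
     I_3 = (x_1^2, x_2^2, x_4). \]
  All weights of $\bar M$ have $v_4 = 0$, so its $\sA$-grading and
  $\sT$-grading agree. Its non-negative part consists of a copy of
  $\bC^2$ in each of the weights $0, e_1, e_2, e_1 + e_2$, joined by
  four isomorphisms. Take pairs whose cokernel $\cQ$ has character
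  $(1 + t_1)(1 + t_2)$. They are given by a line in $\bC^2$, so
  $Z \cong \bP^1$, and $\sT$ acts trivially on it.

  For a sub-representation of dimension $(e_v)$ in one of dimension
  $(m_v)$, the obstruction theory of \cite{Liu23} has rank
  \[ \sum_v e_v(m_v - e_v) - \sum_{v \to v'} e_v(m_{v'} - e_{v'}). \]
  Here this is $4 - 4 = 0$.

  On the other hand, $\RHom(I_C, I_C)_0^\sA = 0$ by
  Lemma~\ref{lem:ext}. So the Oh--Thomas virtual dimension is
  $\chi(I_C, \cQ)^\sA - \frac12\chi(\cQ, \cQ)^\sA$. In the K-theory of
  the chart,
  \begin{align*}
    I_C &= 1 - (1 - t_4)(1 - t_1^2t_2^2 - t_1^2t_3 - t_2^2t_3 + 2t_1^2t_2^2t_3), \\
    \cQ &= (1 - t_1^2)(1 - t_2^2)(1 - t_3)(1 - t_4).
  \end{align*}
  Multiply the duals by $(1 + t_1)(1 + t_2)$ and collect the powers of
  $t_1t_2t_3t_4$. This gives $\chi(I_C, \cQ)^\sA = 2$ and
  $\chi(\cQ, \cQ)^\sA = 2$. So the virtual dimension is $1$, the
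  obstruction bundle is zero, and $[Z]^\vir = \pm[\bP^1]$. In
  K-theory, the two virtual structure sheaves have ranks $\pm 1$ and
  $0$, and so do not agree up to sign.
\end{proof}

In this example the equation along one side of the square follows from
the other three, because $x_1$ and $x_2$ commute. The quiver
obstruction theory counts it as an independent condition.

\end{document}
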